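\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tmix}{T_{\mathrm{mix}}}

\title{A short proof of cutoff for the East models\\ at high infection density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campailla and Martinelli proved that the East and Modified East chains on $\{0,\dots,L\}^d$ have cutoff at the one-dimensional mixing time, with window $L^{2/3}$, when the density $p$ of healthy sites is small and the critical probabilities of oriented percolation satisfy certain inequalities. We give a short elementary proof whose only outside input is the central limit theorem for the one-dimensional front. It uses no percolation, so the hypothesis on critical probabilities disappears. It also gives the window $\sqrt L$ and the explicit range $p\le(10d)^{-3}$.
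\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $p\in(0,1)$. Each site of $\Z_+^d$ is \emph{infected} (state $0$) or \emph{healthy} (state $1$). To \emph{update} a site is to give it a fresh state, equal to $1$ with probability $p$. The origin is updated at rate one. The rate at any other site $x$ depends on its predecessors $x-e_i\in\Z_+^d$. In the \emph{East model} it is one if some predecessor is infected, and zero otherwise. In the \emph{Modified East model} it is the number of infected predecessors. On $\Lambda_L=\{0,\dots,L\}^d$ both chains are reversible for the product Bernoulli$(p)$ measure $\pi$. Put
\[
\Delta_L(t)=\max_\eta\big\|\P_\eta(\omega_t|_{\Lambda_L}\in\cdot)-\pi\big\|_{\mathrm{TV}},
\qquad \tmix(L)=\inf\{t:\Delta_L(t)\le 1/4\}.
\]

\subsection*{Previous results}

On a coordinate axis both models reduce to the one-dimensional East process. Start with all sites healthy, and let $X_t$ be the largest $a$ such that $ae_1$ is infected at time $t$, with $X_t=-1$ if there is none. This is the front of the East process on $\Z$ started from a single infection at $-1$, which never heals. Blondel \cite{B} proved that it has a positive speed. Ganguly, Lubetzky and Martinelli proved the following.

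\begin{theoremA}[{\cite[Theorem 1]{GLM}}]
For each $p\in(0,1)$ there is $v>0$ such that $(X_t-vt)/\sqrt t$ converges in law, as $t\to\infty$, to a centred, possibly degenerate, Gaussian variable $\mathcal N$.
\end{theoremA}

They deduced that the one-dimensional chain has cutoff at $\rho L$ with window $\sqrt L$, where $\rho=1/v$.

For the East model in $d\ge2$, Chleboun, Faggionato and Martinelli \cite{CFM} showed that $\tmix(L)$ has order $L$. Couzini\'e and Martinelli \cite{CoM} proved cutoff for $p$ close to $1$. For small $p$, the best result I know is the main theorem of Campailla and Martinelli \cite{CaM}. It states that $\tmix(L)=\rho L(1+o(1))$, with cutoff window $L^{2/3}$, for all sufficiently small $p$, provided that
\begin{equation}\label{eq:hyp}
k\Big(1+\frac{(1-p_c(k))\log(1-p_c(k))}{p_c(k)}\Big)<1\qquad\text{for all }2\le k\le d.
\end{equation}
Here $p_c(k)$ is the threshold of oriented percolation on $\Z^k$, site for East and bond for Modified East. The rigorous bounds quoted in \cite{CaM} verify all of \eqref{eq:hyp} only for Modified East with $d=2$.

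Recent related work includes linear-time pre-cutoff for general oriented constraints with an infected boundary \cite{C}, and a preprint \cite{NE} whose title announces cutoff for the North-East model, which has a different constraint. I have not seen the text of the latter.

\subsection*{What is new}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<p\le(10d)^{-3}$. For both models,
\[
\lim_{\alpha\to\infty}\liminf_{L\to\infty}\Delta_L(\rho L-\alpha\sqrt L)=1,
\qquad
\lim_{\alpha\to\infty}\limsup_{L\to\infty}\Delta_L(\rho L+\alpha\sqrt L)=0.
\]
\end{theorem}

Since $\Delta_L$ is nonincreasing, it follows that $\tmix(L)=\rho L+O(\sqrt L)$, and that there is cutoff around $\tmix(L)$ with window $\sqrt L$, hence also with window $L^{2/3}$. So Theorem~\ref{thm:main} contains the main theorem of \cite{CaM}, and it does not assume \eqref{eq:hyp}.

We deduce it from a bound which says that the box mixes within time $O(\log L)$ once the infection has crossed all $d$ axes. Let $H^i_a$ be the first time at which $ae_i$ is infected, starting with all sites healthy.

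\begin{theorem}\label{thm:axes}
Let $d\ge2$ and $0<p\le(10d)^{-3}$. There are $C,c>0$, depending only on $d$, such that for both models, all $L\ge1$ and all $s,t\ge0$,
\[
\Delta_L(t+s)\le\P\Big(\max_{i\le d}H^i_L>t\Big)+C(L+1)^de^{-cs}.
\]
\end{theorem}

Theorem~\ref{thm:axes} is proved from scratch. As in \cite{CoM,CaM}, we reach a site by first following an axis and then moving in several directions at once, which is faster. Both halves of the argument of \cite{CaM} are replaced.

\begin{itemize}
\item \emph{The gain in speed.} In \cite{CaM} this comes from a shape theorem for supercritical oriented percolation \cite{HS}, a perturbation argument on large blocks, and occupation-time estimates from \cite{M,CFM}. Here it comes from a race between paths of length two (Lemma~\ref{lem:race}), which we iterate.
\item \emph{From infection to equilibrium.} In \cite{CaM} this uses an induction on the dimension, a one-dimensional tail bound, and the local ergodic theorem and a mixing lemma quoted from \cite{CFM}. Here we replace the spins by independent coins, one at a time (Section~\ref{sec:mix}).
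\end{itemize}

Two other ideas are borrowed. A site that heals leaves an infected predecessor behind. This underlies the distinguished zero of \cite{AD} and the comparison with a biased walk in \cite{GLM}, and we use it in Lemma~\ref{lem:crude}. Also, in an oriented model an updated spin is independent of everything behind it. This is used to peel off sites in \cite{ChM,CFM}.

\section{Construction and a crude bound}

From now on $p\le(10d)^{-3}$. We write $|x|$ for the $\ell^1$ norm, and $u\preceq x$ if $u_i\le x_i$ for all $i$.

Draw an edge from $u$ to $u+e_i$ for every $u\in\Z_+^d$ and $i\le d$. Add a permanently infected \emph{source} at $-e_1$, with a single edge to the origin. Each edge carries a rate-one Poisson clock, and each ring carries an independent Bernoulli$(p)$ coin. When an edge rings while its tail is infected, its head is updated to the value of the coin. For Modified East all clocks are independent. For East, the edges with a common head share one clock and its coins. In both models, \emph{clocks with distinct heads are independent}, and each site is the head of at most $d$ edges.

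This constructs the process from all initial configurations at once. Stopping times refer to the filtration $(\mathcal F_t)$ of the rings and their coins. The evolution at $x$ depends only on the initial states, clocks and coins at the sites $u\preceq x$. Let $\tau(x)=\inf\{t\ge0:\omega_t(x)=0\}$, and let
\[
D_x(\omega)=\min\{|x-u|:\ u\preceq x,\ u\text{ is infected in $\omega$ or is the source}\}.
\]

\begin{lemma}\label{lem:crude}
For all $x$ and $\eta$, we have $\E_\eta e^{\tau(x)/4}\le2^{D_x(\eta)}$.
\end{lemma}

\begin{proof}
Suppose $D_x\ge1$, and let $u$ attain the minimum. Some edge leads from $u$ to a site $u'\preceq x$ one step closer to $x$, so $D_x$ decreases at rate at least $1-p$. It can increase only when $u$ heals. This happens at rate at most $dp$, and only through an edge with an infected tail, so the increase is at most one. Hence, on $\{D_x\ge1\}$, the generator $\mathcal L$ satisfies
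\[
\mathcal L\,2^{D_x}\le\Big(dp-\frac{1-p}2\Big)2^{D_x}\le-\frac14\,2^{D_x}.
\]
So $e^{t/4}2^{D_x(\omega_t)}$, stopped at $\tau(x)$, is a supermartingale, and $\E_\eta e^{(t\wedge\tau(x))/4}\le2^{D_x(\eta)}$. Let $t\to\infty$.
\end{proof}

\section{Two directions are faster than one}

Fix a site $y$ and a set $I\subseteq\{1,\dots,d\}$ of $k\ge1$ directions. For $i,j\in I$, wait for the edge $(y,y+e_i)$ to ring, and then for the edge $(y+e_i,y+e_i+e_j)$ to ring. Call the total time $T_{ij}$. Let $T=\min_{i,j\in I}T_{ij}$, and let $\xi^\circ=e_i+e_j$ for a minimizing pair. This vector is almost surely well defined, because edges with distinct heads never ring together.

\begin{lemma}\label{lem:race}
For every $i\in I$,
\[
\E\xi_i^\circ=\frac2k,\qquad \E T\le\frac2k-\frac1k\Big(\frac{k-1}{2k-1}\Big)^2.
\]
\end{lemma}

\begin{proof}
The first claim follows from $|\xi^\circ|=2$ and symmetry. For the second, consider only edges with directions in $I$. The first edge out of $y$ rings after mean time $1/k$. Call its head $u$. Now watch the $k$ edges out of $u$ and the other $k-1$ edges out of $y$. Their heads are distinct, so one of them rings after mean time $1/(2k-1)$. If it leaves $u$, the race is over. Otherwise, which has probability $(k-1)/(2k-1)$, it leads from $y$ to a second site $u'$. The edges out of $u$ and $u'$ have $2k-1$ distinct heads, and a ring of any of them ends the race. Therefore
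\[
\E T\le\frac1k+\frac1{2k-1}+\frac{k-1}{(2k-1)^2}=\frac2k-\frac{(k-1)^2}{k(2k-1)^2}.\qedhere
\]
\end{proof}

The gain survives a small amount of healing. Put
\[
\gamma=\frac1{27d},\qquad
b(I)=\begin{cases}\gamma&\text{if }|I|=1,\\-2\gamma&\text{if }|I|\ge2.\end{cases}
\]
Since $(k-1)/(2k-1)\ge1/3$ for $k\ge2$, Lemma~\ref{lem:race} gives, in both cases,
\begin{equation}\label{eq:gain}
\E(T-\xi_i^\circ)\le b(I)-\gamma\qquad(i\in I).
\end{equation}

\begin{lemma}[One round]\label{lem:round}
There is $\theta\in(0,\gamma]$, depending only on $d$, with the following property. If $\eta(y)=0$ and $I\ne\emptyset$, there are a finite stopping time $\sigma$ and an $\mathcal F_\sigma$-measurable vector $\xi\in\{e_i+e_j:i,j\in I\}$ such that $y+\xi$ is infected at time $\sigma$, and
\[
\E_\eta e^{\theta(\sigma-\xi_i-b(I))}\le1\qquad\text{for every }i\in I.
\]
\end{lemma}

\begin{proof}
Call a ring \emph{bad} if its coin is $1$ and its head is one of the $(k+1)(k+2)/2$ sites $y$, $y+e_i$, $y+e_i+e_j$ with $i,j\in I$. Let $B$ be the time of the first bad ring. Bad rings arrive at rate at most $dp(k+1)(k+2)/2$. By optional stopping, their expected number in $[0,T]$ is this rate times $\E T\le2/k$. Hence
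\begin{equation}\label{eq:bad}
\P(B\le T)\le dp\,\frac{(k+1)(k+2)}k\le3d^2p.
\end{equation}

If $T<B$, the infection at $y$ travels along the winning path. We then take $\sigma=T$, $\xi=\xi^\circ$ and $R=0$.

If $B\le T$, we take $\xi=2e_{\min I}$, and let $\sigma=B+R$ be the first time from $B$ on at which $y+\xi$ is infected. At time $B$, either $y$ is still infected, or it has just healed through an edge with an infected tail. So $D_{y+\xi}(\omega_B)\le3$. On $\{B\le T\}$, Lemma~\ref{lem:crude} thus gives $\E[e^{R/4}\mid\mathcal F_B]\le8$, and Jensen's inequality gives $\E[R\mid\mathcal F_B]\le4\log8<9$.

Fix $i\in I$ and put $W=\sigma-\xi_i$. Then $W\le T-\xi_i^\circ+(R+2)\mathbf 1_{\{B\le T\}}$. By \eqref{eq:gain}, \eqref{eq:bad} and $p\le(10d)^{-3}$,
\[
\E W\le b(I)-\gamma+33d^2p\le b(I)-\gamma/10.
\]
Also $|W|\le2+T_{ii}+R$, where $\E e^{T_{ii}/4}=16/9$ and $\E e^{R/4}\le8$. By Cauchy--Schwarz, $\E e^{|W|/8}\le5$. Since $e^w\le1+w+w^2e^{|w|}$, there is an absolute constant $C_0\ge1$ such that
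\[
\E e^{\theta W}\le1+\theta\,\E W+C_0\theta^2\le\exp\big(\theta b(I)-\theta\gamma/10+C_0\theta^2\big)
\qquad(0\le\theta\le1/16).
\]
Take $\theta=\gamma/(10C_0)$.
\end{proof}

\begin{proposition}\label{prop:fast}
Let $y\preceq x$ and $\eta(y)=0$. Suppose that the two largest coordinates of $x-y$ are both equal to $m$. Then
\[
\E_\eta e^{\theta\tau(x)}\le d\,2^{d+1}(1+\theta)^m.
\]
\end{proposition}

\begin{proof}
For $m\le1$ this follows from Lemma~\ref{lem:crude}, so let $m\ge2$. We move towards $x$ in consecutive rounds, starting at $Y_0=y$. In round $n$, apply Lemma~\ref{lem:round} at the infected site $Y_{n-1}$, with the directions
\[
I_n=\{i:(x-Y_{n-1})_i\ge2\}.
\]
The round lasts a time $\sigma_n$ and ends at an infected site $Y_n=Y_{n-1}+\xi^n\preceq x$. Stop when no direction is left. This happens after $N\le dm/2$ rounds, at time $S=\sigma_1+\dots+\sigma_N$. Since $|x-Y_N|\le d$, Lemma~\ref{lem:crude} and the strong Markov property give
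\begin{equation}\label{eq:finish}
\E_\eta e^{\theta\tau(x)}\le2^d\,\E_\eta e^{\theta S}.
\end{equation}

Let $h=\lfloor m/2\rfloor$. A round advances each coordinate by at most $2$, so the first $h$ rounds all have $|I_n|\ge2$. The sets $I_n$ decrease, so all rounds with $|I_n|=1$ advance the same coordinate by $2$, and there are at most $h$ of them. Hence $\sum_{n\le N}b(I_n)\le-2\gamma h+\gamma h=-\gamma h$.

For each $i\le d$ put
\[
Z_i=\sum_{n\le N:\ i\in I_n}\big(\sigma_n-\xi^n_i-b(I_n)\big).
\]
The set $I_n$ is known at the start of round $n$. Conditioning round by round, Lemma~\ref{lem:round} gives $\E_\eta e^{\theta Z_i}\le1$. A direction $i\in I_N$ belongs to every $I_n$, and its total advance is at most $m$, so it satisfies $Z_i\ge S-m+\gamma h$. Thus $e^{\theta S}\le e^{\theta(m-\gamma h)}\sum_{i\le d}e^{\theta Z_i}$, and
\[
\E_\eta e^{\theta S}\le d\,e^{\theta(m-\gamma h)}\le2d\,e^{\theta(1-\gamma/2)m}\le2d\,(1+\theta)^m.
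\]
The last step uses $\theta(1-\gamma/2)\le\theta-\theta^2/2\le\log(1+\theta)$. Now apply \eqref{eq:finish}.
\end{proof}

\section{Proof of Theorem~\ref{thm:axes}}\label{sec:mix}

Fix an initial configuration $\eta$. Let $A$ be the union of the $d$ coordinate axes in $\Lambda_L$, and define
\[
G=\Big\{\max_{i\le d}H^i_L\le t\Big\},\qquad Q_x=\{x\text{ is not updated during }[0,t+s]\}.
\]
The event $Q_x$ refers to the process started from $\eta$. The event $G$ depends only on the clocks and coins with heads in $A$.

\paragraph{Step 1: the axes.}
\emph{From time $H_a^i$ on, the states of $0,e_i,\dots,ae_i$ do not depend on the initial configuration.} For $a=0$ this is clear. For $a\ge1$, the only edge into $ae_i$ rings at time $H^i_a>H^i_{a-1}$, and its tail is then infected in the process started with all sites healthy. By induction, the tail has the same state in all the processes from time $H^i_{a-1}$ on. So they all infect $ae_i$ at time $H^i_a$, and update it identically afterwards.

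Moreover, $H^i_{a+1}-H^i_a$ is at least the waiting time after $H^i_a$ for the edge into $(a+1)e_i$ to ring. This waiting time is a rate-one exponential independent of $\mathcal F_{H_a^i}$. Hence
\begin{equation}\label{eq:slow}
\E e^{-\theta(H^i_{a+m}-H^i_a)}\le(1+\theta)^{-m}.
\end{equation}

\paragraph{Step 2: the other sites are updated in time.}
We show that, with $C=(d\,2^{d+1})^{1/2}$,
\begin{equation}\label{eq:updated}
\P(G\cap Q_x)\le Ce^{-\theta s/2}\qquad(x\in\Lambda_L\setminus A).
\end{equation}
Neither event depends on $\eta(x)$, so we may assume that $\eta(x)=1$. Let $x_i\ge m$ be the two largest coordinates of $x$, and let $a=x_i-m$. Then the two largest coordinates of $x-ae_i$ both equal $m$. By Step~1, $ae_i$ is infected at time $H^i_a$. Let $U$ be the time from $H^i_a$ until $x$ is infected, and let $V=H^i_{a+m}-H^i_a$.

On $G\cap Q_x$ the site $x$ is healthy throughout $[0,t+s]$, while $H^i_{a+m}\le t$. So $U-V\ge s$. By the Markov and Cauchy--Schwarz inequalities,
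\[
\P(U-V\ge s)\le e^{-\theta s/2}\big(\E e^{\theta U}\;\E e^{-\theta V}\big)^{1/2}.
\]
Proposition~\ref{prop:fast}, applied at the stopping time $H^i_a$, gives $\E e^{\theta U}\le C^2(1+\theta)^m$. Together with \eqref{eq:slow}, this proves \eqref{eq:updated}.

\paragraph{Step 3: updated sites are in equilibrium.}
List the sites of $\Lambda_L\setminus A$ as $x^1,\dots,x^n$ in order of nondecreasing norm, and put $A_j=A\cup\{x^1,\dots,x^j\}$. Each $A_j$ contains the predecessors of all its sites. Let $\zeta\sim\pi$ be independent of the clocks and coins. Let $\chi^j$ be the configuration equal to $\omega_{t+s}$ on $A_j$ and to $\zeta$ on $\Lambda_L\setminus A_j$. Fix a set $F$ of configurations on $\Lambda_L$.

Condition on all ring times, on the coins with heads in $A_{j-1}$, and on $\zeta$ away from $x^j$. This determines the events $G$ and $Q_{x^j}$, and the common values of $\chi^{j-1}$ and $\chi^j$ away from $x^j$. It also determines which rings update $x^j$. Outside $Q_{x^j}$, the value $\chi^j(x^j)$ is the coin of the last such ring up to time $t+s$. So it is conditionally Bernoulli$(p)$, just like $\chi^{j-1}(x^j)=\zeta(x^j)$. Therefore
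\begin{equation}\label{eq:swap}
\P(\chi^j\in F,\,G)\le\P(\chi^{j-1}\in F,\,G)+\P(G\cap Q_{x^j}).
\end{equation}

On $G$, by Step~1, $\chi^0$ is unchanged if we start the process from $\zeta$ instead of $\eta$. With that start, $\chi^0$ has law $\pi$, because the process on $A$ is stationary and independent of $\zeta|_{\Lambda_L\setminus A}$. So $\P(\chi^0\in F,\,G)\le\pi(F)$. Since $\chi^n=\omega_{t+s}|_{\Lambda_L}$, summing \eqref{eq:swap} over $j$ and using \eqref{eq:updated} gives
\[
\P_\eta(\omega_{t+s}|_{\Lambda_L}\in F)-\pi(F)\le\P(G^c)+C(L+1)^de^{-\theta s/2}.
\]
Taking the maximum over $F$ and $\eta$ proves Theorem~\ref{thm:axes}, with $c=\theta/2$.\qed

\section{Proof of Theorem~\ref{thm:main}}

Fix $\alpha\in\mathbb R$ and let $t=\rho L+\alpha\sqrt L$. By Theorem~A, $(X_t-L)/\sqrt L$ converges in law to $v\alpha+\sqrt\rho\,\mathcal N$ as $L\to\infty$.

The times $H_L^i$ all have the same law, and $H^1_L>t$ implies $X_t<L$. So Theorem~\ref{thm:axes} with $s=\sqrt L$ gives
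\[
\limsup_{L\to\infty}\Delta_L\big(\rho L+(\alpha+1)\sqrt L\big)\le d\,\P\big(v\alpha+\sqrt\rho\,\mathcal N\le0\big).
\]
The right side tends to $0$ as $\alpha\to+\infty$.

For the lower bound, start with all sites healthy. If $X_t<L-\sqrt L$, then all sites $ae_1$ with $L-\sqrt L\le a\le L$ are healthy at time $t$. Under $\pi$ this has probability at most $p^{\sqrt L}$. Hence
\[
\liminf_{L\to\infty}\Delta_L\big(\rho L+\alpha\sqrt L\big)\ge\P\big(v\alpha+\sqrt\rho\,\mathcal N<-1\big).
\]
The right side tends to $1$ as $\alpha\to-\infty$.\qed

\end{document}
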